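\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\hh}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\defn}[1]{\medskip\noindent{\bf Definition. }{\it #1}\medskip}

\title{The locus of residually separable valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete valued field of characteristic $p$ such that $K/K^p$ is finite and defectless. We study the valuations over $K$ whose graded residue field is separable over that of $K$. In a Berkovich space they form a closed subset, which the additive polynomials behind the defect can break into pieces. We express its cohomology in terms of Weil restrictions along Frobenius. We also show that the residually separable composita of two such extensions of $K$ carry all the cohomology of the space of composita. It follows that a regular base change creates no new pieces. For maximal $K$, we deduce an existential closedness theorem at the points that dominate a whole piece. No models and no resolution of singularities are used.
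\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a valued field of characteristic $p>0$. In the theory of Mac Lane and Vaqui\'e \cite{Vaq}, the defect of a simple extension of $K$ comes from the limit key polynomials. E. Nart and J. Novacoski \cite{NN}, extending work of Novacoski and Spivakovsky in rank one, proved that in the vertically bounded case a minimal limit key polynomial involves only the exponents $0$ and powers of $p$. Thus, at its critical radius, the defect is governed by an additive polynomial.

In several variables and over an imperfect residue field, additive polynomials show a new behaviour. Let $b\in K$ be a unit whose residue is not a $p$-th power, and consider the equation
\begin{equation}\label{wound}
y^p-y=bx^p.
\end{equation}
In any extension where the residue of $b$ is still not a $p$-th power, the two leading terms cannot cancel, and all solutions satisfy $|x|,|y|\le1$. F.-V. Kuhlmann \cite{Ku01} used equations of this kind to show that the natural axioms for $\F_p((t))$ are incomplete.

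The extensions that matter for such questions are those whose graded residue field is separable over that of $K$. We call them \emph{residually separable}. In an affinoid space $X$, the residually separable points form a closed subset $X^\sep$. It can be empty, and by (\ref{wound}) it can fall into pieces that lie far apart in $X$.

The topology of $X$ itself is well understood \cite{Ber,HL}. So is its behaviour under a base change $L/K$: if $K$ is separably closed in $L$, the fibres of $X_L\to X$ are connected and have a largest point \cite{Duc,Poi,BY}. These results do not apply to $X^\sep$, which is defined by infinitely many inequalities. Kaplansky's uniqueness theorem for maximal immediate extensions is not available either, since it requires a perfect residue field.

Our purpose is to describe the topology of $X^\sep$. We assume that $K$ is complete of rank at most one and that $K/K^p$ is finite and defectless. There are two main results.

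First, let $X_n$ be a suitable affinoid in the Weil restriction of $X$ along the $n$-th power of Frobenius. Theorem \ref{mainweil} gives an isomorphism in \v Cech cohomology
\begin{equation}\label{introweil}
H^*(X^\sep)\;\simeq\;\varinjlim\nolimits_n H^*(X_n).
\end{equation}

Second, let $F$ and $L$ be arbitrary residually separable extensions of $K$, and let $\Comp(F,L)$ be the compact space of their valued composita. Theorem \ref{maincomp} shows that restriction to the residually separable composita is an isomorphism
\begin{equation}\label{introcomp}
H^*(\Comp(F,L))\;\simeq\;H^*(\Comp^\sep(F,L)).
\end{equation}
In particular, if $K$ is separably closed in $L$, then $X_L^\sep\to X^\sep$ is onto and has connected fibres. So the pieces cut out by equations like (\ref{wound}) never occur in continuous families: each of them comes from $K$.

The motivating problem is whether a maximal field with divisible value group and large residue field is existentially closed in every extension that its residue field allows. The trivially valued case is closely tied to the hypothesis (R4) of \cite{ADF}; see \cite{KK} for a recent account. \emph{This paper falls short of solving that problem, and it proves neither (R4) nor the decidability of $\F_q((t))$.} In Theorem \ref{points} we obtain existential closedness only at the Abhyankar points that dominate a whole piece of $X_L^\sep$.

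The method is to expand functions in Taylor series with respect to a $p$-basis of $K$, and to take the Gauss norm on a disc whose radius tends to $1$. Several ingredients come from elsewhere. Homotopies built from Gauss norms go back to Berkovich \cite[Chapter 6]{Ber}; see also \cite{Thu,HL}. The tower of Weil restrictions is, up to twist, Kato's relative perfection \cite{Kato}, and we handle it as a jet space in the manner of \cite{Voj}. Almost orthogonal generators, as in Lemma \ref{almost}, are a standard tool in the study of differentials of valuation rings \cite[Section 6.3]{GR}, \cite{Tem}. We do not use resolution of singularities, on which see the recent announcements in \cite{PS}.

Section \ref{secSep} collects the background. In Section \ref{secFlow} we construct the flow on jets. Section \ref{secCoh} contains the proofs of (\ref{introweil}) and (\ref{introcomp}), and Section \ref{secSummit} the applications.

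\section{Residually separable extensions}\label{secSep}

A valued field is a field with a non-archimedean real absolute value $|\ |$. We write $\oo_F$ for its valuation ring and $\widetilde F$ for its residue field. A \textbf{point} of an algebra over a valued field is a multiplicative seminorm extending the given absolute value. A point $x$ has a residue field $\kappa(x)$, with completion $\hh(x)$. Sets of points carry the topology of pointwise convergence, and $x\le y$ means $|f|_x\le|f|_y$ for all $f$.

\subsection{Orthogonal $p$-bases}

Let $0<\theta\le1$. A finite family $(m_\alpha)$ in a valued field is \textbf{$\theta$-orthogonal} over a subfield $E$ if
\[
\Big|\sum c_\alpha m_\alpha\Big|\ge\theta\max|c_\alpha m_\alpha|\qquad\mbox{for all }c_\alpha\in E.
\]
For $\theta=1$ we say that it is \textbf{orthogonal}.

Throughout the paper, $K$ is a complete valued field of characteristic $p$, with a fixed $p$-basis $b=(b_1,\dots,b_e)$ whose monomials $b^I$, $0\le I_\nu<p$, are orthogonal over $K^p$. Such a basis exists exactly when $K/K^p$ is finite and defectless. This covers $\F_q((t))$ and all maximal fields of rank at most one and finite $p$-degree.

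\defn{A valued extension $F/K$ is \textbf{residually separable} if the monomials $b^I$ are orthogonal over $F^p$. A point $x$ of a $K$-algebra is \textbf{separable} if $\hh(x)/K$ is residually separable.}

This is Mac Lane's separability criterion for the graded algebras of $K$ and $F$. For instance, an extension of $\F_q((t))$ of ramification index prime to $p$ is residually separable.

By clearing denominators and passing to limits, a point $x$ of $A$ is separable if and only if
\begin{equation}\label{closedcond}
\Big|\sum\nolimits_I c_I^pb^I\Big|_x=\max\nolimits_I|c_I^pb^I|_x\qquad\mbox{for all }c_I\in A.
\end{equation}
Hence, the separable points of a set $Z$ form a closed subset $Z^\sep\subseteq Z$.

\begin{lemma}\label{almost}
Let $x$ be a separable point of a finitely generated $K$-algebra, and let $F=\hh(x)$. Take $q=p^n$ and $\theta<1$. Then $F$ has a finite $p$-basis $(b,y)$ such that the monomials $b^Iy^J$, with all exponents less than $q$, are $\theta$-orthogonal over $F^q$.
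\end{lemma}

\begin{proof}
The field generated over $F^p$ by $b$ and the generators of the algebra is finite over the complete field $F^p$. It is therefore closed. It is also dense, so $F/F^p$ is finite.

Let $F^p(b)\subseteq E\subsetneq F$ be a subfield, take $w\in F\setminus E$, and let $\theta_0<1$. Since $E$ is complete, the distance $d$ from $w$ to $E$ is positive. Choose $u\in w+E$ with $\theta_0|u|\le d$. We claim that $1,u,\dots,u^{p-1}$ are $\theta_0^{p-1}$-orthogonal over $E$.

Let $\alpha$ be algebraic over $E$ of degree less than $p$. The $E$-automorphisms of the algebraic closure are isometries that fix $u$, so all conjugates of $\alpha$ lie at the same distance from $u$. Their average belongs to $E$. Hence $|u-\alpha|\ge d\ge\theta_0|u|$, and therefore
\[
|u-\alpha|\ge\theta_0\max(|u|,|\alpha|).
\]
Multiplying over the roots of a polynomial $g=\sum g_jU^j\in E[U]$ of degree less than $p$, we get $|g(u)|\ge\theta_0^{p-1}\max|g_ju^j|$. This proves the claim.

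Orthogonality constants multiply in a tower. Starting from the orthogonal basis $(b^I)$ of $F^p(b)/F^p$, we obtain for any $\theta_1<1$ a $p$-basis $(b,y)$ whose monomials with exponents less than $p$ are $\theta_1$-orthogonal over $F^p$. Expanding the coefficients repeatedly, we see that the monomials with exponents less than $q$ are $\theta_1^{1+p+\cdots+p^{n-1}}$-orthogonal over $F^q$. It remains to take $\theta_1$ close to $1$.
\end{proof}

\subsection{Composita}

We write $H^*$ for \v Cech cohomology with coefficients in any fixed abelian group. A compact Hausdorff space is \textbf{acyclic} if it is nonempty and has the cohomology of a point for all coefficients. We use two standard facts \cite[Chapter 6]{Spa}.

\begin{itemize}
\item \emph{Continuity.} The functor $H^*$ turns filtered inverse limits of compact Hausdorff spaces into direct limits.
\item \emph{Vietoris--Begle.} A continuous map of compact Hausdorff spaces with acyclic fibres induces an isomorphism on $H^*$.
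\end{itemize}

For valued extensions $F,L$ of $K$, let $\Comp(F,L)$ be the set of multiplicative seminorms on $F\otimes_KL$ extending both absolute values. It is compact and nonempty. We denote its separable locus by $\Comp^\sep(F,L)$.

The next lemma is known (cf.\ \cite{Duc,Poi}). It rests on the following theorem: over an algebraically closed complete valued field, the tensor product norm of two valued extensions is multiplicative (\cite[Corollaire 3.14]{Poi}, \cite{BY}).

\begin{lemma}\label{top}
If $K$ is separably closed in the completion of $L$, then $\Comp(F,L)$ is connected and has a largest point $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $F$ and $L$ are complete. Let $K^a$, $F^a$, $L^a$ be completed algebraic closures, with fixed embeddings of $K^a$ into the other two. Let $\sigma$ be the pullback to $F\otimes_KL$ of the tensor product norm on $F^a\otimes_{K^a}L^a$.

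Given $y\in\Comp(F,L)$, embed $F^a$ and $L^a$ into a completed algebraic closure of $\hh(y)$. The two resulting embeddings of $K^a$ differ by an automorphism over $K$. By hypothesis, this automorphism extends to an isometric $L$-automorphism of $L^a$. So we may arrange that the two embeddings agree, and then $y\le\sigma$.

Thus $\Comp(F,L)$ is the spectrum of the separated completion of $F\otimes_KL$ for $\sigma$. This Banach ring is a domain, so its spectrum is connected \cite[Corollary 7.4.2]{Ber}.
\end{proof}

\section{The Taylor flow}\label{secFlow}

\subsection{Jets}

Let $\ep=(\ep_1,\dots,\ep_e)$ be indeterminates. For $q=p^n$ and a ring $B$, put
\[
\Lambda_n(B)=B[\ep]/(\ep_1^q,\dots,\ep_e^q).
\]
The substitution $b_\nu\mapsto b_\nu(1+\ep_\nu)$ defines a homomorphism of $K^q$-algebras $K\to\Lambda_n(K)$. These maps are compatible as $n$ varies, and they give a ring homomorphism
\[
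\tau\colon K\longrightarrow K[[\ep]],\qquad \tau(c)=\sum\nolimits_{i\in\N_0^e}(\partial_ic)\,\ep^i .
\]
The monomials $b^I$, $0\le I_\nu<q$, are orthogonal over $K^q$, so $|\partial_ic|\le|c|$ for all $i$.

Let $\ep*\eta=\ep+\eta+\ep\eta$, computed coordinatewise. Then
\begin{equation}\label{iter}
\sum\nolimits_{i,j}(\partial_j\partial_ic)\,\ep^i\eta^j=\sum\nolimits_m(\partial_mc)\,(\ep*\eta)^m.
\end{equation}
Indeed, modulo all $\ep_\nu^q$ and $\eta_\nu^q$, both sides are $K^q$-algebra maps that agree on $b$.

Now let $A$ be a $K$-algebra with generators $z_1,\dots,z_r$. A \textbf{jet} of $A$ with values in a $K$-algebra $B$ is a ring homomorphism $A\to B[[\ep]]$ that extends $\tau$. Jets are represented by a $K$-algebra $A_\infty$. We write the universal jet as $f\mapsto\sum(\partial_if)\ep^i$, and we view $A_\infty$ as an $A$-algebra through $\partial_0$. It is generated over $K$ by the elements $\partial_iz_j$.

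In the same way, jets with values in $\Lambda_n(B)$ are represented by a finitely generated algebra $A_n$, and $A_\infty=\varinjlim A_n$. Since $\Lambda_n(B)\simeq B\otimes_{K^q}K$, we have
\[
\Spec A_n=\left(\operatorname{Res}_{K/K^q}\Spec A\right)\otimes_{K^q}K.
\]

Consider $A_\infty[[\eta]]$ as a $K$-algebra through $\tau$. By (\ref{iter}), the map $f\mapsto\sum(\partial_mf)(\ep*\eta)^m$ is a jet of $A$ with values in this algebra. It therefore defines a ring homomorphism $A_\infty\to A_\infty[[\eta]]$ extending $\tau$. We denote this homomorphism again by $\tau=\sum\eta^i\partial_i$, which agrees with the previous notation on $A$. By the associativity of $*$, equation (\ref{iter}) holds for the generators $\partial_iz_j$, hence for all $c\in A_\infty$. In particular, each $\partial_j\partial_i$ is an integral linear combination of finitely many $\partial_m$.

Let us fix the following compact spaces:
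\begin{align*}
X&=\{\mbox{points of $A$ with }|z_j|\le1\mbox{ for all }j\},\\
X_n&=\{\mbox{points of $A_n$ with }|\partial_iz_j|\le1\mbox{ for all $j$ and all }i\in[0,q)^e\},\\
X_\infty&=\{\mbox{points of $A_\infty$ with }|\partial_iz_j|\le1\mbox{ for all }i,j\}=\varprojlim X_n.
\end{align*}
The spaces $X$ and $X_n$ are affinoid.

\subsection{The flow and its fixed points}

Take $f\in A_\infty$ and write it as a polynomial in the $\partial_iz_j$ with coefficients in $K$. The largest absolute value of these coefficients bounds $|\partial_mf|_s$ for all $m$ and all $s\in X_\infty$. So, for $0\le\rho<1$, we may define
\[
|f|_{s_\rho}=\max\nolimits_i\,|\partial_if|_s\,\rho^{|i|},\qquad |i|=i_1+\cdots+i_e.
\]
This is the Gauss norm of $\tau(f)$ at radius $\rho$, so it is multiplicative. It extends the absolute value of $K$ and is at most $1$ on each $\partial_iz_j$. Hence $s_\rho\in X_\infty$. Also, $s_0=s$, and $s_\rho$ increases with $\rho$.

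\begin{lemma}\label{flow}
The map $(s,\rho)\mapsto s_\rho$ is continuous on $X_\infty\times[0,1)$, and $(s_\rho)_{\rho'}=s_{\max(\rho,\rho')}$.
\end{lemma}

\begin{proof}
For $\rho\le\rho_0<1$, the maximum defining $|f|_{s_\rho}$ is a uniform limit of finite maxima. This gives continuity.

By (\ref{iter}), the value of $f$ at $(s_\rho)_{\rho'}$ is the Gauss norm of $\tau(f)(\ep*\eta)$ at the radii $|\ep_\nu|=\rho'$ and $|\eta_\nu|=\rho$. By symmetry we may assume $\rho\le\rho'$. Then $\ep\mapsto\ep*\eta$, $\eta\mapsto\eta$ is an isometric change of variables. So this norm equals the Gauss norm of $\tau(f)(\ep)$ at radius $\rho'$.
\end{proof}

\defn{A point $s\in X_\infty$ is \textbf{stable} if $|\partial_if|_s\le|f|_s$ for all $f\in A_\infty$ and all $i$. A closed subset $Y\subseteq X_\infty$ is \textbf{invariant} if $s_\rho\in Y$ for all $s\in Y$ and $\rho<1$. The set of its stable points is denoted by $Y^\st$.}

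\begin{proposition}\label{retract}
If $Y$ is invariant, then $H^*(Y)\to H^*(Y^\st)$ is an isomorphism. In particular, $Y^\st\ne\emptyset$ if $Y\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $Y_\rho=\{s\in Y\mid s_\rho=s\}$. By Lemma \ref{flow}, the maps $s\mapsto s_t$, $0\le t\le\rho$, form a strong deformation retraction of $Y$ onto $Y_\rho$. The compact sets $Y_\rho$ decrease as $\rho\to1$, and their intersection is $Y^\st$. We conclude by continuity of $H^*$.
\end{proof}

\begin{lemma}\label{stsep}
The image in $X$ of a stable point is separable.
\end{lemma}

\begin{proof}
Let $s$ be stable and let $f=\sum c_I^pb^I$, with $c_I\in A$. In $\Lambda_1(A_\infty)$ we have
\[
\tau(f)=\sum\nolimits_I c_I^pb^I(1+\ep)^I.
\]
The families $(1+\ep)^I$ and $\ep^I$ are two bases of $\Lambda_1(\F_p)$. Hence each $c_I^pb^I$ is an $\F_p$-linear combination of the $\partial_if$, and $|c_I^pb^I|_s\le|f|_s$. This proves (\ref{closedcond}).
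\end{proof}

\section{Cohomology of the separable locus}\label{secCoh}

\subsection{Bounded jets above a separable point}

Take $x\in X$ and a complete extension $\Omega$ of $\hh(x)$. Let $Y(x,\Omega)$ be the compact set of points $s$ of the $\Omega$-algebra $A_\infty\otimes_A\Omega$ such that
\begin{equation}\label{bounded}
|\partial_if|_s\le|f|_x\qquad\mbox{for all }f\in A\mbox{ and all }i.
\end{equation}

\begin{proposition}\label{acyclic}
If $x$ is separable, then $Y(x,\Omega)$ is acyclic.
\end{proposition}

\begin{proof}
We have $Y(x,\Omega)=\varprojlim Y_n$, where $Y_n$ is defined in the same way from $A_n$. By compactness and continuity, it suffices to show that each $Y_n$ is acyclic. Fix $q=p^n$ and put $F=\hh(x)$. For a valued field $\Omega'$, let $\|\ \|$ be the submultiplicative norm on $\Lambda_n(\Omega')$ given by the largest coefficient.

Consider the functor sending an $\Omega$-algebra $B$ to the set of ring homomorphisms $\varphi\colon F\to\Lambda_n(B)$ that extend $\tau$ and whose constant term is the structure map $F\to B$. Any such $\varphi$ satisfies $\varphi(f^q)=f^q$. Therefore, if $(b,y)$ is a $p$-basis of $F$, then $\varphi$ is determined by the non-constant coefficients of the $\varphi(y_j)$, and these are arbitrary. So the functor is represented by an affine space $\mathbb A$ over $\Omega$, and each $p$-basis $(b,y)$ gives a coordinate system on it.

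For $c\ge1$, let $Q_c$ be the set of points of $\mathbb A$ at which
\[
\|\varphi(f)\|\le c\,|f|\qquad\mbox{for all }f\in F.
\]
These sets are compact, and $Q_1=\bigcap_{c>1}Q_c$.

We claim that restriction from $F$ to $A$ is a homeomorphism $Q_1\to Y_n$. Let $\Omega'/\Omega$ be complete, and let $\varphi\colon A\to\Lambda_n(\Omega')$ be a jet above $x$ that satisfies (\ref{bounded}). It kills the kernel of $x$. If $|f|_x\ne0$, then $\varphi(f)=f(x)(1+u)$ with $u$ nilpotent and $\|u\|\le1$, so $\|\varphi(f)^{-1}\|\le|f|_x^{-1}$. Hence $\varphi$ extends uniquely to $\kappa(x)$, and then by continuity to $F$, with $\|\varphi(f)\|\le|f|$. Thus $Q_1\to Y_n$ is bijective on $\Omega'$-valued points for every $\Omega'$. It is then a continuous bijection of compact Hausdorff spaces, which proves the claim.

Now fix $c>1$. By Lemma \ref{almost}, there is a $p$-basis $(b,y)$ whose monomials are $c^{-1}$-orthogonal over $F^q$. The conditions $\|\varphi(y_j)\|\le|y_j|$ define a closed polydisc $P$ in $\mathbb A$, and $Q_1\subseteq P$. If $f=\sum g_{I,J}^q\,b^Iy^J\in F$, then at any point of $P$ we have
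\[
\|\varphi(f)\|\le\max|g_{I,J}^q\,b^Iy^J|\le c\,|f|.
\]
Hence $Q_1\subseteq P\subseteq Q_c$.

In particular, all $Q_c$ with $c>1$ are nonempty, and so is $Q_1$. By continuity, every cohomology class on $Q_1$ extends to some $Q_c$, hence to a closed polydisc. Closed polydiscs are contractible \cite[Section 6.1]{Ber}, so $Q_1$ is acyclic.
\end{proof}

\begin{corollary}\label{fibres}
The projection $X_\infty^\st\to X$ has image $X^\sep$, and its fibres over $X^\sep$ are acyclic.
\end{corollary}

\begin{proof}
The image lies in $X^\sep$ by Lemma \ref{stsep}. Take $x\in X^\sep$. We identify $Y=Y(x,\hh(x))$ with the set of points $s\in X_\infty$ above $x$ that satisfy (\ref{bounded}).

This set is invariant. Indeed, for $s\in Y$ and $f\in A$ we have $|f|_{s_\rho}=|f|_x$. Also $|\partial_if|_{s_\rho}\le|f|_x$, because each $\partial_j\partial_if$ is an integral combination of the $\partial_mf$.

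Every stable point above $x$ lies in $Y$. So the fibre is $Y^\st$, which is acyclic by Propositions \ref{retract} and \ref{acyclic}.
\end{proof}

\subsection{Comparison with Weil restrictions}

\begin{theorem}\label{mainweil}
There is a natural isomorphism
\[
H^*(X^\sep)\simeq\varinjlim\nolimits_nH^*(X_n).
\]
In particular, $X$ has a separable point if and only if all the affinoids $X_n$ are nonempty.
\end{theorem}

\begin{proof}
By Corollary \ref{fibres} and Vietoris--Begle, $H^*(X^\sep)\simeq H^*(X_\infty^\st)$. By Proposition \ref{retract}, this group is $H^*(X_\infty)$, which is $\varinjlim H^*(X_n)$ by continuity.
\end{proof}

The cohomology of $X^\sep$ is in general different from that of $X$.

\begin{example}
Let $b_1$ be a unit and take $c\in K$ with $0<|c|<1$. Consider the irreducible curve
\[
y^p-y=b_1h^p,\qquad h=x(x-1)/c.
\]
At a separable point we have $\max(|y|,|h|)^p=|y^p-b_1h^p|=|y|$, which forces $|h|\le1$. So $x$ lies in one of the two disjoint discs of radius $|c|$ around $0$ and $1$. Both discs contain the image of a $K$-rational point. Thus the analytic curve is connected, and its separable locus is not.
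\end{example}

\subsection{Separable composita}

\begin{theorem}\label{maincomp}
Let $F$ and $L$ be residually separable extensions of $K$. Then the restriction map
\[
H^*(\Comp(F,L))\longrightarrow H^*(\Comp^\sep(F,L))
\]
is an isomorphism. If $K$ is separably closed in the completion of $L$, then $\Comp^\sep(F,L)$ is nonempty and connected, and it contains the largest point $\sigma$ of $\Comp(F,L)$.
\end{theorem}

\begin{proof}
Both spaces are inverse limits of the corresponding spaces for finitely generated subextensions of $F$ and $L$. Every compositum of subextensions lifts to $\Comp(F,L)$, so the largest point restricts to the largest point. Hence we may assume that $F=\kappa(x)$ and $L=\kappa(x')$, where $x\in X$ and $x'\in X'$ are separable points of finitely generated algebras $A$ and $A'$.

Let $W$ be the affinoid attached to $A\otimes_KA'$ and the union of the two sets of generators. Then $\Phi=\Comp(F,L)$ is the set of points of $W$ that restrict to $x$ and $x'$. The algebra of jets of $A\otimes_KA'$ is $A_\infty\otimes_KA'_\infty$. Define
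\[
Y=\left\{s\in W_\infty\mbox{ above }\Phi\ \middle|\ |\partial_if|_s\le|f|_s\mbox{ for all $i$ and all $f$ in $A$ or in $A'$}\right\}.
\]
As in the proof of Corollary \ref{fibres}, the set $Y$ is invariant. It contains every stable point above $\Phi$. We obtain a commutative square
\[
\begin{array}{ccc}
Y^\st&\hookrightarrow&Y\\
\downarrow&&\downarrow\\
\Phi^\sep&\hookrightarrow&\Phi.
\end{array}
\]

The top arrow induces an isomorphism on $H^*$ by Proposition \ref{retract}. The left arrow has acyclic fibres, by Corollary \ref{fibres} applied to $W$.

Let us show that the right arrow also has acyclic fibres. Take $y\in\Phi$, not necessarily separable. Restriction to $A_\infty\otimes_A\hh(y)$ maps the fibre of $Y$ above $y$ to $Y(x,\hh(y))$. The fibre of this map above a point $s$ is $Y(x',\hh(s))$. All these spaces are acyclic by Proposition \ref{acyclic}. By Vietoris--Begle, so is the fibre of $Y$ above $y$.

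Three arrows of the square induce isomorphisms on $H^*$, hence so does the fourth.

Suppose now that $K$ is separably closed in the completion of $L$. By Lemma \ref{top}, $\Phi$ is nonempty and connected, so the same is true of $\Phi^\sep$. Let $Y'$ be the fibre of $Y$ above $\sigma$, which is nonempty. For $s\in Y'$, the image of $s_\rho$ in $W$ lies in $\Phi$ and is at least $\sigma$, so it equals $\sigma$. Thus $Y'$ is invariant and contains a stable point. By Lemma \ref{stsep}, $\sigma$ is separable.
\end{proof}

The following consequence says that there are no gaps in the distances between separable conjugates.

\begin{corollary}\label{nogaps}
Let $F/K$ be complete and residually separable, with $K$ separably closed in $F$. Take $a_1,\dots,a_r\in F$, and let $R$ be the maximum of $\max_j|a_j\otimes1-1\otimes a_j|$ on $\Comp(F,F)$. For every $t\in[0,R]$ there are a residually separable extension $\Omega/K$ and two isometric $K$-embeddings $\iota,\iota'\colon F\to\Omega$ such that
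\[
\max\nolimits_j|\iota(a_j)-\iota'(a_j)|=t.
\]
\end{corollary}

\begin{proof}
The function in question is continuous on the connected space $\Comp^\sep(F,F)$. It vanishes at the diagonal compositum and takes the value $R$ at $\sigma$.
\end{proof}

\section{Summits}\label{secSummit}

In this section, $L/K$ is complete and residually separable, and $K$ is separably closed in $L$. Let $X_L$ be the set of points of the $L$-algebra $A\otimes_KL$ with all $|z_j|\le1$, and let $\pi\colon X_L\to X$ be the projection. Separability always refers to the ground field $K$. The fibre of $\pi$ above $x$ is $\Comp(\kappa(x),L)$, and we denote its largest point by $\sigma(x)$.

\subsection{Descent of open and closed subsets}

\begin{theorem}\label{descent}
The map $\pi\colon X_L^\sep\to X^\sep$ is onto and has connected fibres. Hence every open and closed subset of $X_L^\sep$ is the preimage of an open and closed subset of $X^\sep$.
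\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{maincomp}. An open and closed subset is therefore a union of fibres. Its image and the image of its complement are disjoint compact sets that cover $X^\sep$.
\end{proof}

\defn{A point $\xi\in X_L^\sep$ is a \textbf{summit} if the closed set $D(\xi)=\{y\in X_L^\sep\mid y\le\xi\}$ is open in $X_L^\sep$.}

For instance, the Gauss point of the region $|x|,|y|\le1$ on the curve (\ref{wound}) is a summit. A priori, a summit may depend on parameters in $L$ that are transcendental over $K$. The next result shows that it is determined by its image in $X$.

\begin{corollary}\label{summit}
If $\xi$ is a summit and $x=\pi(\xi)$, then $\xi=\sigma(x)$.
\end{corollary}

\begin{proof}
By Theorem \ref{descent}, $D(\xi)$ contains all separable points above $x$. One of them is $\sigma(x)$, by Theorem \ref{maincomp}. Hence $\sigma(x)\le\xi\le\sigma(x)$.
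\end{proof}

\subsection{The case of a maximal field}

Suppose now that $K$ is maximal and $|K^\times|=\R_{>0}$. Put $k=\widetilde K$ and $\ell=\widetilde L$. After multiplying the $b_\nu$ by $p$-th powers, we may assume that they are units. Their residues then form a $p$-basis of $k$. So an extension of $K$ is residually separable if and only if its residue field is separable over $k$.

Recall that $\xi\in X_L$ is an \textbf{Abhyankar point} if
\[
\trdeg\big(\widetilde{\hh(\xi)}/\ell\big)=\trdeg\big(\kappa(\xi)/L\big).
\]

\begin{theorem}\label{points}
Let $\xi\in X_L^\sep$ be an Abhyankar summit. Then $x=\pi(\xi)$ is an Abhyankar point of $X$, and $\widetilde{\hh(\xi)}$ is the field of fractions of $\widetilde{\hh(x)}\otimes_k\ell$. If $k$ is existentially closed in $\widetilde{\hh(\xi)}$, then $X$ has a $K$-rational point whose base change lies in $D(\xi)$.
\end{theorem}

\begin{proof}
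Let $F=\kappa(x)$. Since $K$ is maximal, every finite-dimensional $K$-subspace of $F$ or of $L$ has an orthonormal basis \cite[Section 2.4.4]{BGR}. Hence the tensor product seminorm on $F\otimes_KL$ is a norm, with reduction $\widetilde F\otimes_k\ell$.

This ring is reduced, because $\widetilde F/k$ is separable. So the tensor product norm is power-multiplicative. It is therefore the maximum of the points of $\Comp(F,L)$ \cite[Theorem 1.3.1]{Ber}, which is $\sigma(x)$. By Corollary \ref{summit}, it equals $\xi$.

Thus $\kappa(\xi)$ and its residue field are the fields of fractions of $F\otimes_KL$ and of $\widetilde F\otimes_k\ell$, respectively. Comparing transcendence degrees, we see that $x$ is an Abhyankar point.

In particular, $\widetilde F/k$ is finitely generated and separable. Let $T$ be a tuple in $\oo_F$ lifting a separating transcendence basis of $\widetilde F/k$. By the Generalized Stability Theorem \cite{Ku10}, an Abhyankar function field over a defectless field is defectless. Applying this to $K(T)$, we see that the finite extension of henselizations $F^h/K(T)^h$ is unramified. Hence $\oo_{F^h}$ is a filtered direct limit of \'etale $\oo_K[T]$-algebras.

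Assume that $k$ is existentially closed in $\widetilde{\hh(\xi)}$, hence in $\widetilde F$. Let $f_1,\dots,f_m$ be polynomials in $\oo_K[z]$ that include generators of the ideal of relations of $A$. For each $j$ with $|f_j|_x\ne0$, choose $c_j\in\oo_K$ with $|c_j|=|f_j|_x$. Consider the finite system in the unknowns $z,u,u'$ formed by
\[
f_j(z)=0\quad\mbox{if }|f_j|_x=0,\qquad\quad f_j(z)=c_ju_j,\ \ u_ju_j'=1\quad\mbox{otherwise}.
\]
It has a solution in $\oo_F$. So it has a solution in some smooth $\oo_K$-algebra $B$ that maps to $\oo_{F^h}$. The $k$-algebra $B\otimes k$ has a point with values in $\widetilde F$, hence a $k$-rational point. By Hensel's lemma, this point lifts to $\oo_K$.

We obtain a $K$-rational point of $X$ at which each $f_j$ has the same absolute value as at $x$. Thus $K$-rational points exist in every neighborhood of $x$, and they are separable. By Theorem \ref{descent}, $D(\xi)$ is the preimage of an open subset of $X^\sep$ containing $x$. This ends the proof.
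\end{proof}

We finish with a concrete case. It concerns polynomials in several variables whose expansion at a zero is additive to first order, as happens for the minimal limit key polynomials of \cite{NN}. A field is \textbf{large} if the rational points of each smooth integral variety over it are either absent or Zariski dense \cite{Pop}.

\begin{corollary}\label{additive}
Let $K$ be maximal, with $|K^\times|=\R_{>0}$ and large residue field $k$. Let $L/K$ be a complete extension such that $k$ is existentially closed in $\ell$. Take $f\in K[z_1,\dots,z_r]$, with $r\ge2$, and suppose that for some $a\in L^r$ we have
\[
f(a+w)=\sum\nolimits_j\beta_jw_j^p+\lambda(w)+g(w),
\]
where:
\begin{itemize}
\item the $\beta_j$ are distinct monomials $b^I$, with $0\le I_\nu<p$;
\item $\lambda$ is a linear form over $\oo_L$ with nonzero reduction;
\item $g$ is a polynomial, of any degree, whose coefficients have absolute value less than $1$.
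\end{itemize}
Then $f$ has a zero $a'\in K^r$ with $\max_j|a_j'-a_j|\le1$.
\end{corollary}

\begin{proof}
The extension $\ell/k$ is regular, so $L/K$ is residually separable. A finite extension of $K$ inside $L$ is immediate, hence trivial. Thus $L$ satisfies the hypotheses of this section.

Take $A=K[z]/(f)$, and rescale its generators so that $X_L$ contains the set $V$ of points with $\max|w_j|\le1$, where $w=z-a$.

The reduction of $f(a+w)$ is $\mu^p+\widetilde\lambda$, where $\mu=\sum\widetilde\beta_j^{\,1/p}w_j$. The coefficients of $\mu$ are linearly independent over $\ell$, so $\mu$ and $\widetilde\lambda$ are not proportional. Hence the reduction defines a smooth, geometrically integral variety $G$ over $\ell$, which contains the origin. It follows that $V$ has a largest point $\xi$, with residue field $\ell(G)$. This is a separable Abhyankar point, and $D(\xi)=V^\sep$.

Choose $R_0>1$ such that $|g|<1$ whenever $\max|w_j|\le R_0$. At a separable point with $1<R=\max|w_j|\le R_0$ we would have
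\[
R^p=\Big|\sum\beta_jw_j^p\Big|=|\lambda(w)+g(w)|\le R,
\]
which is impossible. Thus $V^\sep$ is open in $X_L^\sep$, and $\xi$ is a summit.

Finally, $\ell$ embeds over $k$ into an elementary extension $k^*$ of $k$. The field $k^*$ is large, so $G(k^*)$ is Zariski dense. Hence $\ell(G)$ embeds over $k$ into an elementary extension of $k^*$, and $k$ is existentially closed in $\ell(G)$. The result now follows from Theorem \ref{points}.
\end{proof}

\begin{remark}
Theorem \ref{points} assumes that a summit is given. It is not shown here that a nonempty $X^\sep$ contains an Abhyankar point when $K$ is maximal. That question, and with it the general existential closedness problem of the Introduction, is left open.
\end{remark}

\end{document}
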